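# Counting and Locating Any Number of Pinholes in a Tunnel Junction from its Four-Lead Impedance

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pinhole shorts degrade tunnel junctions, and one would like to map them through the four leads that a cross-strip junction already has. The protocol previously proposed for this geometry addresses one pinhole, requires a small tunnel current, and misses the center of the junction. We analyze the two-sheet model with known sheet resistances, retaining tunneling, capacitance, and all interactions among point-like pinholes. We prove that the impedance matrix on any frequency band determines the number of pinholes, however large, and the position and resistance of each. It also determines the tunnel resistance, the capacitance, and the lead resistances. It suffices that no two pinholes agree in both resistance and distance from the edge; a chiral set of four equal pinholes shows that some such condition is needed. For at most $N$ pinholes, almost any $6N+13$ frequencies are enough. For a single pinhole we give a dc method with no blind region and an explicit error bound.

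PACS: 73.40.Rw, 85.75.Dd, 02.30.Zz

&nbsp;

A metallic short through the barrier of a tunnel junction is hard to recognize, because a shorted junction can imitate both the current-voltage curve and the thickness dependence of an intact one.$^{1,2}$ The temperature dependence of the resistance is a better guide,$^{3}$ and scanning magnetic microscopy can image the defect.$^{4}$ Zhang and Rabson$^{5}$ proposed a purely electrical alternative, in which four four-terminal resistances of a cross-strip junction are compared with a computed table. Their numerical study treats one pinhole carrying most of the current and reports a blind region covering 13% of the area.

Related problems arise elsewhere. Voltage ratios locate a contact in a four-wire resistive touch screen, and such screens can also recognize two-finger gestures.$^{6}$ Alam, Varghese, and Kaczer$^{7}$ developed ratio methods for locating a breakdown spot in a gate oxide. In wave scattering, many point defects can be identified from data on a whole plane,$^{8}$ or from a sufficiently large sensor array.$^{9}$ With a band of frequencies, and neglecting multiple scattering, Ji and Liu$^{10}$ identify $N$ points in the plane from a number of directions that grows linearly with $N$.

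We show that four leads suffice for any number of interacting pinholes, apart from explicit coincidences. The barrier capacitance makes the voltage across the barrier decay away from the edge, over a length that depends on frequency. The frequency dependence therefore encodes the distance of each pinhole from the edge, while the division of current among the leads encodes its position along the edge. We know of no earlier result of this kind for a tunnel junction. We also find that the protocol of Ref. 5 needs correction, and we supply a dc replacement.

We use the geometry of Ref. 5 and measure lengths in units of the strip width, so that the junction is the square $|x|,|y|<\frac12$. We call its boundary the *rim*, and the distance $d(\mathbf r)$ to the rim the *depth*. Leads 1 and 3 hold the top potential $u$ at $V_1$ and $V_3$ on the edges $x=-\frac12$ and $x=\frac12$. Leads 2 and 4 hold the bottom potential $v$ at $V_2$ and $V_4$ on $y=-\frac12$ and $y=\frac12$. No current crosses the other two edges of either sheet. As in Ref. 5, the sheet resistances are known. We write

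$$\rho=R_{\rm top}+R_{\rm bot},\qquad p=R_{\rm top}/\rho,\qquad q=R_{\rm bot}/\rho .$$

The barrier is uniform, with tunnel resistance $0<R_t\le\infty$ and capacitance $C>0$. At complex frequency $s=i\omega$ its admittance is $\lambda=1/R_t+sC$, and we put $\kappa^2=\rho\lambda$. With $w=u-v$, the usual two-sheet equations$^{11}$ are

$$\nabla^2u=R_{\rm top}J,\qquad \nabla^2v=-R_{\rm bot}J,\qquad J=\lambda w+\sum_j I_j\,\delta(\mathbf r-\mathbf r_j). \tag{1}$$

The pinholes occupy finitely many distinct interior points $\mathbf r_j$ and carry currents $I_j$. We describe them by the standard zero-range condition$^{12}$

$$w(\mathbf r)=I_j\Big[\zeta_j+\frac{\rho}{2\pi}\ln\frac{|\mathbf r-\mathbf r_j|}{\epsilon}\Big]+o(1),\qquad \mathbf r\to\mathbf r_j . \tag{2}$$

Thus $\zeta_j$ is the resistance of pinhole $j$, measured between circles of a fixed microscopic radius $\epsilon$ in the two sheets.

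Let $i_k$ be the current entering through lead $k$, and define

$$\begin{aligned}\mathbf a&=\big(\tfrac12(V_1+V_3-V_2-V_4),\;V_3-V_1,\;V_2-V_4\big),\\ \mathbf b&=\big(i_1+i_3,\;\tfrac12(i_3-i_1),\;\tfrac12(i_2-i_4)\big).\end{aligned} \tag{3}$$

The $3\times3$ admittance matrix is defined by $\mathbf b=Y\mathbf a$. Its columns correspond to the three drives of table I. If the leads have series resistances $\varrho_k$, one measures the impedance $Z=Y^{-1}+Z_{\rm lead}$, where $\mathbf b^TZ_{\rm lead}\mathbf b=\sum_k\varrho_ki_k^2$.

| $\mathbf a$ | $V_1$ | $V_2$ | $V_3$ | $V_4$ | $w$ when $J=0$ |
|---|---|---|---|---|---|
| $(1,0,0)$ | $1$ | $0$ | $1$ | $0$ | $1$ |
| $(0,1,0)$ | $-\frac12$ | $0$ | $\frac12$ | $0$ | $x$ |
| $(0,0,1)$ | $0$ | $\frac12$ | $0$ | $-\frac12$ | $y$ |

*Table I. The three independent drives.*

Call two pinholes *twins* if they have both the same depth and the same resistance. Call a junction *regular* if no pinhole has more than one twin and no pinhole on a diagonal of the square has any. In particular, a junction is regular if its pinholes have distinct resistances, or if they have distinct depths. Our main result is the following.

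> **(A)** If a regular junction has the same $Z(i\omega)$ on an interval of frequencies as a second junction, regular or not, then the two have the same number of pinholes, at the same positions and with the same resistances. They also have the same $R_t$, $C$, and lead resistances.

For one pinhole, direct current is enough. Below, $Q$ is the pinhole resistance plus the spreading resistance it sees with the edges grounded. It is defined in (7), and at dc we assume it to be nonzero.

> **(B)** If there is at most one pinhole, the dc matrix $Y$ determines $R_t$ and whether a pinhole is present. If $R_t\ge\rho$, it also determines the position and resistance of the pinhole, wherever it lies. If two single-pinhole junctions with $R_t,R_t'\ge\rho$ have dc matrices differing by at most $\eta$ in spectral norm, then
> $$\max(|x-x'|,|y-y'|)\le 6\,(25|Q|+3\rho)\,\eta. \tag{4}$$

We begin with the forward problem. Let $G_{\rm top}$ and $G_{\rm bot}$ be the inverses of $-\nabla^2$ under the homogeneous boundary conditions of the two sheets, and put $G=pG_{\rm top}+qG_{\rm bot}$. This operator is symmetric and positive on $L^2$, with norm at most $1/\pi^2$, and it maps $L^2$ boundedly into continuous functions. Let $\mathbf L=(1,x,y)^T$ and $D={\rm diag}(0,1/R_{\rm top},1/R_{\rm bot})$. Solving (1), and separately integrating it against $1$, $x$, and $y$, gives

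$$w=\mathbf a\cdot\mathbf L-\rho\,GJ,\qquad \mathbf b=D\mathbf a+\int\mathbf L\,J. \tag{5}$$

Define

$$\mathbf W=(1+\kappa^2G)^{-1}\mathbf L,\qquad \Gamma=(1+\kappa^2G)^{-1}G=G-\kappa^2G(1+\kappa^2G)^{-1}G. \tag{6}$$

The components $W_0,W_1,W_2$ are the barrier voltages of a pinhole-free junction under the three drives. With pinholes, $w=\mathbf a\cdot\mathbf W-\rho\sum_jI_j\Gamma(\cdot,\mathbf r_j)$. Write $I_j=\mathbf a\cdot\mathbf I_j$. Condition (2) then becomes $\sum_kQ_{jk}\mathbf I_k=\mathbf W(\mathbf r_j)$, where

$$Q_{jk}=\rho\,\Gamma(\mathbf r_j,\mathbf r_k)\quad(j\ne k),\qquad Q_{jj}=\zeta_j+\rho\lim_{\mathbf r\to\mathbf r_j}\Big[\Gamma(\mathbf r,\mathbf r_j)+\frac1{2\pi}\ln\frac{|\mathbf r-\mathbf r_j|}{\epsilon}\Big]. \tag{7}$$

Since $\mathbf L-\kappa^2\Gamma\mathbf L=\mathbf W$, the second equation of (5) yields a formula of Krein's type,$^{12}$

$$Y=Y_0(\lambda)+\sum_{j,k}\mathbf W(\mathbf r_j)\,(Q^{-1})_{jk}\,\mathbf W(\mathbf r_k)^T,\qquad Y_0=D+\lambda\int\mathbf L\mathbf W^T. \tag{8}$$

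For real $\lambda\ge0$,

$$\frac{dY_0}{d\lambda}=\int\mathbf W\mathbf W^T \tag{9}$$

is positive definite, because the components of $\mathbf W$ are linearly independent.

By (6), $\mathbf W$ and $Q$ are analytic in $\lambda$ off the negative real axis. They are smooth in the pinhole positions by interior elliptic regularity. For nonreal $\lambda$, the imaginary part of $Q$ is $-\rho^2\,{\rm Im}\,\lambda$ times the Gram matrix of the functions $\Gamma(\cdot,\mathbf r_j)$, and that of $Y$ is ${\rm Im}\,\lambda$ times the Gram matrix of the three barrier voltages. Both are definite, so $Q$ and $Y$ are invertible. Hence $Z(s)$ is analytic for nonreal $s$ and meromorphic across the positive real axis.

Equation (8) shows why the earlier protocol must be changed. The resistances $R_1,\dots,R_4$ of Ref. 5 are obtained by passing current between one top and one bottom lead and reading the voltage between the other two. Exchanging the current and voltage pairs turns $R_1$ into $R_3$ and $R_2$ into $R_4$. The symmetry of $Y$, which is ordinary reciprocity, forces $R_1=R_3$ and $R_2=R_4$. The two principal signals of that protocol, $R_1+R_2-R_3-R_4$ and $R_1-R_2-R_3+R_4$, therefore vanish identically. This holds for any resistor network that is unchanged between measurements, so we cannot reproduce the nonzero values reported there.

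The remaining signal, $R_1-R_2+R_3-R_4$, vanishes when one pinhole at $(x,y)$ carries the whole current $I$. In that case $\lambda=0$ and $\mathbf a\cdot\mathbf L(x,y)=QI$. The four measurements have $\mathbf b=I(1,\sigma/2,\sigma'/2)$ with $\sigma,\sigma'=\pm1$, so (5) gives

$$V_3-V_1=IR_{\rm top}(\sigma/2-x),\qquad V_2-V_4=IR_{\rm bot}(\sigma'/2-y).$$

The voltage between the idle leads is $\mathbf a\cdot(1,-\sigma/2,-\sigma'/2)$, whence

$$R_1=R_2=R_3=R_4=Q-R_{\rm top}(\tfrac14-x^2)-R_{\rm bot}(\tfrac14-y^2). \tag{10}$$

The four-terminal resistance does depend on position, as Zhang and Rabson observed, but rotating the leads does not change it. The position appears instead in the voltages along each strip, which is the touch-screen principle.$^{6}$ Result (B) extends that principle to an unknown tunnel current.

Both proofs use two elementary estimates for the pinhole-free junction at real $\lambda\ge0$. First, $u$ and $v$ lie between the smallest and largest lead potentials. Indeed, they uniquely minimize the power

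$$\int\big(|\nabla u|^2/R_{\rm top}+|\nabla v|^2/R_{\rm bot}+\lambda w^2\big),$$

and clipping both functions to that range cannot increase it.

Second, let $F$ be a doubly periodic function with bounded Laplacian, and let $\|\cdot\|$ denote the supremum norm. For $\delta>0$,

$$|\partial_xF|,\ |\partial_yF|\le \|F\|/\delta+\delta\,\|\nabla^2F\|/2 . \tag{11}$$

This follows from a standard comparison.$^{13}$ On the strip $0<\xi<\delta$, the maximum principle bounds $\frac12|F(x+\xi,y)-F(x-\xi,y)|$ by $\xi\|F\|/\delta+\xi(\delta-\xi)\|\nabla^2F\|/2$, and we let $\xi\to0$. If $F$ has period $2\delta$, the difference vanishes at $\xi=\delta$ and the first term can be dropped.

Now $G_{\rm top}f$ and $G_{\rm bot}f$ acquire period 2 when reflected oddly across contacted edges and evenly across free ones. Also $G$ preserves positivity, and $G1=\frac18-\frac12(px^2+qy^2)$. Therefore

$$\|Gf\|\le\tfrac18\|f\|,\qquad \|\partial_xGf\|,\ \|\partial_yGf\|\le\tfrac12\|f\|. \tag{12}$$

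Applying (11) with $\delta=1/\kappa$ to $u$ and $v$, after subtracting their linear $J=0$ values, gives $|\nabla w|=O(\kappa|\mathbf a|)$ on the closed square for $\kappa\ge1$.

We can now prove (B). With one pinhole, (8) reads $Y=Y_0(\lambda)+B$, where $B=\mathbf W\mathbf W^T/Q$. With none, $B=0$. In either case the middle eigenvalue of $Y-Y_0(\mu)$ vanishes at $\mu=\lambda$. By (9) this eigenvalue is strictly decreasing in $\mu$, so its unique zero gives $R_t$, and then $B$.

Under the first drive, $0\le u,v\le1$, so $W_0$ is nonnegative on the rim and equals 1 at the corners. Since $\nabla^2W_0=\kappa^2W_0$, it is positive inside. Thus $B\ne0$ exactly when a pinhole is present. The first row of $B$ then gives the value at the pinhole of

$$\Phi=(\Phi_1,\Phi_2)=(W_1,W_2)/W_0 .$$

To invert $\Phi$, suppose that $\beta\equiv\kappa^2=\rho/R_t\le1$. We have $|W_0|\le1$, so $W_0=1-\beta GW_0\ge\frac78$. Under the second drive $u$ and $v$ are odd in $x$, and clipping on the half $x>0$ places both in $[0,\frac12]$ there. Hence $|W_1|\le\frac12$ and $|\Phi_1|\le\frac47$. Moreover,

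$$W_0\nabla\Phi_1=\hat{\mathbf x}-\beta\,\nabla GW_1+\beta\,\Phi_1\nabla GW_0 .$$

Let $|\cdot|_1$ be the sum of the absolute components of a vector. By (12), $|\nabla GW_1|_1\le\frac12$. Since $|\nabla G1|_1\le\frac12$ and $|W_0-\frac{15}{16}|\le\frac1{16}$, we also have $|\nabla GW_0|_1\le\frac{15}{32}+\frac1{16}=\frac{17}{32}$. Thus

$$|W_0\nabla\Phi_1-\hat{\mathbf x}|_1\le\tfrac12+\tfrac47\cdot\tfrac{17}{32}<\tfrac56,$$

and likewise for $\Phi_2$ and $\hat{\mathbf y}$. Given two points, we choose the coordinate in which they differ more and integrate the gradient of that component of $\Phi$ along the segment joining them. In the maximum norm this gives

$$|\Phi(\mathbf r)-\Phi(\mathbf r')|_\infty\ge\tfrac16|\mathbf r-\mathbf r'|_\infty . \tag{13}$$

The position is therefore unique. The entry $B_{00}=W_0^2/Q$ then gives $Q$, and (7) gives $\zeta$.

For the error bound, note that $\int\mathbf L\mathbf L^T={\rm diag}(1,\frac1{12},\frac1{12})$ and $12(1+\pi^{-2})^2<15$. For $\beta\le1$ the eigenvalues of (9) thus lie between $\frac1{15}$ and 1. Testing $Y-Y'$ on a unit vector annihilated by both $B$ and $B'$ gives $|\lambda-\lambda'|\le15\eta$. It follows that $B-B'$ has norm at most $16\eta$.

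Let $\Phi'$ be the ratio map of the second junction. The vector $(-\Phi_1'(\mathbf r'),1,0)$ is annihilated by $B'$ and has length at most $\sqrt{65}/7$. Applying $B$ to it and taking the first component, we find

$$|\Phi_1(\mathbf r)-\Phi_1'(\mathbf r')|\le 16\eta\,\tfrac{\sqrt{65}}7\big(\tfrac87\big)^2|Q|\le25|Q|\eta .$$

Finally, $\partial_\beta\mathbf W=-(1+\beta G)^{-1}G\mathbf W$, and by (12) this operator has supremum norm at most $\frac17$. Hence $|\partial_\beta\Phi_1|\le\frac17(\frac12+\frac47)\frac87<\frac15$, and $|\Phi_1(\mathbf r')-\Phi_1'(\mathbf r')|\le3\rho\eta$. The same bounds hold for $\Phi_2$, and (13) gives (4). This proves (B).

Direct current cannot do the same for two pinholes. Together with $R_t$ they involve seven parameters, while $Y$ has six independent entries, and no open subset of $\mathbb R^7$ maps continuously and injectively into $\mathbb R^6$.

We turn to (A). By analytic continuation, two junctions whose impedances agree on a band also agree at large positive $s$, so we may study the limit of large real $\kappa$. This limit is only a means of comparing two analytic functions; no measurement is made there. In what follows the pinholes are fixed, and the constants in $O(\cdot)$ do not depend on $\kappa$. The proof has four steps.

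The first step is to find the field that reaches a pinhole. Call the rim points nearest to $\mathbf r$ its *feet*. A point off the diagonals has one foot, the center has four, and any other diagonal point has two. No foot is a corner. Map the square conformally onto the unit disk, preserving the center and the directions of the axes, and let $\theta(t)$ be the polar angle of the image of a rim point $t$. We claim that

$$\mathbf W(\mathbf r)=\frac{e^{-\kappa d(\mathbf r)}}{\kappa}\big[\mathbf P(\mathbf r)+O(\kappa^{-1/4})\big],\qquad \mathbf P(\mathbf r)=\sum_{{\rm feet}\ t}\alpha(t)\begin{pmatrix}\sqrt2\\ \cos\theta(t)\\ \sin\theta(t)\end{pmatrix}, \tag{14}$$

where $\alpha(t)>0$ does not depend on $\kappa$.

Fix one drive of the pinhole-free junction. The combination $h=qu+pv$ is harmonic, with $u=h+pw$ and $v=h-qw$. Let $f=\partial_nw$ be the outward derivative on the rim, and let $V$ be the potential of the lead on the edge in question. The boundary conditions become

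$$h=V-pw,\ \ f=\partial_nh/q\quad(x=\pm\tfrac12);\qquad h=V+qw,\ \ f=-\partial_nh/p\quad(y=\pm\tfrac12). \tag{15}$$

Consider a rim point at distance $\tau$ from the nearest corner, and the half-disk of radius $\tau$ about it. Subtract $V$ from both $u$ and $v$. On the flat side, one function then vanishes and the other has zero normal derivative, and both are smooth up to that side. Let $\chi$ be a cutoff vanishing near the curved side. Multiply the two equations (1) by $\chi^2u/R_{\rm top}$ and $\chi^2v/R_{\rm bot}$, add, and integrate by parts. The coupling contributes $\lambda\int\chi^2w^2\ge0$ on the side of the gradient terms, and we discard it. The Cauchy–Schwarz inequality leaves

$$\int\chi^2\Big(\frac{|\nabla u|^2}{R_{\rm top}}+\frac{|\nabla v|^2}{R_{\rm bot}}\Big)\le4\int|\nabla\chi|^2\Big(\frac{u^2}{R_{\rm top}}+\frac{v^2}{R_{\rm bot}}\Big). \tag{16}$$

This inequality does not contain $\kappa$. Tangential derivatives of $(u,v)$ obey the same equations and boundary conditions, so (16) can be iterated on shrinking half-disks. It bounds all tangential derivatives of $h$, and their gradients, in $L^2$. Since $\partial_n^2h=-\partial_t^2h$, it bounds every derivative of $h$. Sobolev's inequality and scaling give $|\nabla^mh|=O(\tau^{-m})$ on the half-disk of radius $\tau/2$. Combining this with (15) and $|\nabla w|=O(\kappa)$, we obtain

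$$f=O\big(\min(\kappa,1/\tau)\big),\qquad \partial_tf=O(\tau^{-2}). \tag{17}$$

Now reflect $w$ evenly across all edges. The rim becomes a square grid, on which $(\kappa^2-\nabla^2)w$ has line density $2f$. Therefore

$$w(\mathbf r)=\frac1\pi\int_{\rm grid}K_0(\kappa|\mathbf r-t|)\,f(t)\,dt . \tag{18}$$

We shall use two integrals of the modified Bessel function along a line at distance $d$:

$$\int_{-\infty}^\infty K_0\big(\kappa\sqrt{d^2+\xi^2}\big)\,d\xi=\frac{\pi e^{-\kappa d}}\kappa,\qquad \int_{-\infty}^\infty|\xi|\,K_0\big(\kappa\sqrt{d^2+\xi^2}\big)\,d\xi=\frac{2dK_1(\kappa d)}\kappa . \tag{19}$$

By (17), the integral of $|f|$ over one edge is $O(\ln\kappa)$. Integrate (18) over the rim and use the first integral in (19). Distant parts of the grid contribute exponentially little, so $\int_{\rm rim}|w|=O(\kappa^{-1}\ln\kappa)$.

Let $h_\infty$ be the bounded harmonic function equal to $V$ on each edge. Comparison with a half-plane shows that the Poisson kernel of the square is at most $1/(\pi\delta)$ at depth $\delta$. By (15), therefore, $h-h_\infty=O(\kappa^{-1}\delta^{-1}\ln\kappa)$ at that depth. Near a fixed foot, the second derivatives of $h-h_\infty$ are bounded. A difference quotient between depths $\delta$ and $2\delta$, with $\delta=\kappa^{-1/4}$, shows that at the foot

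$$\partial_nh-\partial_nh_\infty=O(\kappa^{-1}\delta^{-2}\ln\kappa)+O(\delta)=O(\kappa^{-1/4}).$$

The limit can be computed on the disk. A jump $\Delta$ in the boundary values at angle $\theta_0$ contributes $(\Delta/2\pi)\cot\frac12(\theta-\theta_0)$ to the radial derivative, and the corners lie at odd multiples of $\pi/4$. Summing the four jumps for each drive of table I gives

$$\partial_nh_\infty=\Big|\frac{d\theta}{dt}\Big|\,\frac{\sqrt2}{\pi\cos2\theta}\,\big(\sqrt2,\ \cos\theta,\ \sin\theta\big). \tag{20}$$

The factor $\cos2\theta$ is positive on $x=\pm\frac12$ and negative on $y=\pm\frac12$. This matches the change of sign in (15), so the limit of $f$ is a positive multiple $\alpha(t)$ of $(\sqrt2,\cos\theta,\sin\theta)$.

Return to (18) with $\mathbf r$ at depth $d$. Outside fixed small neighborhoods of the feet, the grid is farther from $\mathbf r$ than $d$ by a fixed amount, so its contribution is exponentially smaller than $e^{-\kappa d}$. Near a foot, (17) gives $f=f({\rm foot})+O(|\xi|)$. By (19), each foot contributes $\kappa^{-1}e^{-\kappa d}[f({\rm foot})+O(\kappa^{-1/2})]$. This proves (14).

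Formula (14) has a simple geometric meaning. If $\mathbf P$ is rescaled to have first component $\sqrt2$, its other two components give a point of the closed unit disk. For $\mathbf r$ off the diagonals, this point lies on the circle and identifies the foot. For $\mathbf r$ on a diagonal and not at the center, it lies strictly inside the disk, in the same open quadrant as $\mathbf r$. The center is the only point of depth $\frac12$. Consequently, *among points of a given depth, the direction of $\mathbf P$ determines $\mathbf r$.*

The second step is to control the interaction between pinholes. Fix $\mathbf r'$, let $k(\mathbf r)=K_0(\kappa|\mathbf r-\mathbf r'|)/2\pi$, and write $\Gamma(\cdot,\mathbf r')=k+H$. Choose a fixed cutoff $\chi$ equal to 1 near $\mathbf r'$ and 0 near the rim. Then $(\kappa^2-\nabla^2)(\chi k)=\delta_{\mathbf r'}-\varphi$, with $\varphi$ bounded uniformly for $\kappa\ge1$. Applying $G$ and using (6) gives

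$$\Gamma(\cdot,\mathbf r')-\chi k=G(1+\kappa^2G)^{-1}\varphi .$$

The right side is uniformly bounded, because $(1+\kappa^2G)^{-1}$ is a contraction on $L^2$. Thus $H=O(1)$ on the rim. Inside, $\nabla^2H=\kappa^2H$. Comparison with the sum of the four functions $e^{-\kappa(1/2\pm x)}$ and $e^{-\kappa(1/2\pm y)}$ gives $H(\mathbf r)=O(e^{-\kappa d(\mathbf r)})$.

Put $d_j=d(\mathbf r_j)$, $\mathbf P_j=\mathbf P(\mathbf r_j)$, and

$$\Lambda=\frac{\rho}{2\pi}\big[\ln(\kappa\epsilon/2)+\gamma_E\big],$$

where $\gamma_E$ is Euler's constant. The expansions of $K_0$ at small and large argument give

$$Q_{jj}=\zeta_j-\Lambda+O(e^{-\kappa d_j}),\qquad Q_{jk}=O\big(\kappa^{-1/2}e^{-\kappa|\mathbf r_j-\mathbf r_k|}+e^{-\kappa d_j}\big)\quad(j\ne k).$$

Since $d_j\le d_k+|\mathbf r_j-\mathbf r_k|$,

$$e^{\kappa d_j}\,Q_{jk}\,e^{-\kappa d_k}=(\zeta_j-\Lambda)\,\delta_{jk}+O(\kappa^{-1/2}). \tag{21}$$

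Because $\Lambda\to\infty$, this matrix is eventually invertible, and (14) yields

$$\mathbf I_j=\frac{e^{-\kappa d_j}}\kappa\Big[\frac{\mathbf P_j}{\zeta_j-\Lambda}+O(\kappa^{-1/4})\Big]. \tag{22}$$

This holds even when one pinhole lies directly behind another. In particular, $Y-Y_0$ is exponentially small in $\kappa$.

The third step identifies the leads and the barrier. In a pinhole-free junction, $w=\mathbf a\cdot\mathbf L$ at the corners, where both potentials are prescribed. At some corner, then, $|w|\ge|\mathbf a|/2$. By the gradient bound, $|w|\ge|\mathbf a|/4$ on a quarter-disk of radius proportional to $1/\kappa$. Equation (9) now gives the matrix inequality

$$dY_0/d\lambda\ge c/\lambda \tag{23}$$

for large $\lambda$, with a constant $c>0$. All eigenvalues of $Y_0$, and hence of $Y$, tend to infinity, so $Z\to Z_{\rm lead}$. This matrix determines every sum $\varrho_k+\varrho_m$ with $k\neq m$, and so each $\varrho_k$.

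The two junctions of (A) therefore have the same leads and the same $Y(s)$. By the second step, $Y_0(\lambda)-Y_0(\lambda')$ is exponentially small in $\sqrt s$. By (23), its norm is at least

$$c\,\Big|\ln\frac{1/R_t+sC}{1/R_t'+sC'}\Big| .$$

These two statements are compatible only if $C=C'$ and $R_t=R_t'$. The junctions thus share $\kappa$, $\mathbf W$, $\Gamma$, and $Y_0$.

The fourth step compares the pinholes in order of depth, in the manner of layer stripping. Call a pinhole *common* if it occurs in both junctions at the same position and with the same resistance. Let $Y^{\rm c}$ and $\mathbf I^{\rm c}_k$ belong to the junction containing only the common pinholes. By (8) and the symmetry of $Q$,

$$Y-Y^{\rm c}=\sum_j\Big[\mathbf W(\mathbf r_j)-\sum_{k\ {\rm common}}Q_{jk}\mathbf I_k^{\rm c}\Big]\mathbf I_j^T . \tag{24}$$

The bracket vanishes exactly when $j$ is common. For every other $j$, equations (14), (21), and (22) show that it equals $\kappa^{-1}e^{-\kappa d_j}[\mathbf P_j+O(\kappa^{-1/4})]$. The same formula holds for $Y'-Y^{\rm c}$.

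Suppose that some pinhole is not common, and let $d$ be the least depth of such a pinhole in either junction. Subtract the two versions of (24) and multiply by $\kappa^2e^{2\kappa d}$. Since $Y=Y'$,

$$\sum_j\frac{\mathbf P_j\mathbf P_j^T}{\zeta_j-\Lambda}-\sum_k\frac{\mathbf P_k'\mathbf P_k'^T}{\zeta_k'-\Lambda}=O(\kappa^{-1/4}), \tag{25}$$

where the sums run over the non-common pinholes of depth $d$ in the first and second junctions. The left side is a rational function of $\Lambda$, while the right side decays exponentially in $\Lambda$. The rational function must vanish identically.

Choose a resistance $\zeta$ that occurs in (25). The residue at $\Lambda=\zeta$ gives

$$\sum_{\mathbf r\in S}\mathbf P(\mathbf r)\mathbf P(\mathbf r)^T=\sum_{\mathbf r\in S'}\mathbf P(\mathbf r)\mathbf P(\mathbf r)^T. \tag{26}$$

Here $S$ and $S'$ are the positions of the non-common pinholes of depth $d$ and resistance $\zeta$ in the two junctions. These sets are disjoint by the definition of a common pinhole. Since $\mathbf P\ne0$, both are nonempty. Since the first junction is regular, $S$ consists of one point or of two points off the diagonals.

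If $S$ has one point, the left side of (26) has rank one. Every vector on the right is then parallel to the vector on the left.

If $S$ has two points, their vectors $\mathbf P_1$ and $\mathbf P_2$ represent distinct points of the unit circle. Every vector on the right lies in their span and represents a point of the closed disk. That point must be on the chord joining the two, so $\mathbf P_k'=\mu_k\mathbf P_1+\nu_k\mathbf P_2$ with $\mu_k,\nu_k\ge0$. The cross terms in (26) give $\sum_k\mu_k\nu_k=0$. Each $\mathbf P_k'$ is therefore parallel to $\mathbf P_1$ or to $\mathbf P_2$.

In both cases, a point of $S'$ has the same depth and the same direction of $\mathbf P$ as a point of $S$. By the first step the two points coincide, contradicting disjointness. Every pinhole is thus common, and (A) is proved.

A continuum of frequencies is not required.

> **(C)** Fix $N$ and a band of positive frequencies. For almost every choice of $6N+13$ frequencies in the band, the impedances at those frequencies distinguish every regular junction with at most $N$ pinholes from every other junction with at most $N$ pinholes.

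The counting principle is Sontag's,$^{14}$ and the argument here is short. Fix the two pinhole counts. A pair of junctions is described by a vector $\vartheta$ of at most $2(3N+6)$ real parameters. Let $F(\vartheta,\omega)$ be the sum of the squared moduli of the entries of $Z-Z'$. It is smooth, and analytic in $\omega$. For the pairs in (C), result (A) shows that it does not vanish identically in $\omega$.

Each of its zeros is therefore a simple zero of $\partial_\omega^mF$ for some $m\ge0$. By the implicit-function theorem, these zeros lie on countably many smooth graphs $\omega=\omega(\vartheta)$. The lists of frequencies that fail for some pair thus lie in countably many smooth images of sets of dimension at most $6N+12$. They have measure zero in $\mathbb R^{6N+13}$, which proves (C).

The regularity condition cannot simply be dropped. Let $R_{\rm top}=R_{\rm bot}$, and place four equal pinholes at

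$$(x,y),\quad(-y,x),\quad(-x,-y),\quad(y,-x),\qquad 0<y<x<\tfrac12 .$$

Now $G$ commutes with every symmetry $U$ of the square. By (8), moving the pinholes by $U$ changes $Y$ to $TYT^T$, where $T={\rm diag}(1,U)$. Our quartet is invariant under a quarter turn, so its symmetric matrix $Y$ is diagonal, with its last two diagonal entries equal. Such a matrix is unchanged by reflections. The quartet and its mirror image are different sets of pinholes with identical impedance at every frequency.

We have shown that the four leads of a regular cross-strip junction determine all of its pinholes, without prior knowledge of their number, of the tunnel resistance, or of the capacitance. The results concern the model (1) and (2), with uniform sheets, a uniform barrier, and isopotential contacts. Only (B) includes an error bound. Results (A) and (C) assume exact data, and (22) suggests that deep pinholes will be difficult to separate from shallow ones in the presence of noise.

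We have performed no simulations or measurements. An experiment could record $Z$ before and after each of several deliberate breakdowns and compare the inferred positions with magnetic images.$^{4}$ The capacitance begins to redistribute the barrier voltage when $\omega\rho C$ is of order one, which is near 5 MHz for $\rho=30\,\Omega$ and $C=1$ nF. Large-area junctions are therefore the natural first test. It remains to determine how many pinholes can be resolved at a given noise level, whether three mutual twins or twins on a diagonal can be ambiguous, and whether dc location remains unique when $R_t<\rho$.
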